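\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,bbm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bT}{\mathbb T}
\newcommand{\Perm}{\underline{\rm Perm}}
\newcommand{\uRep}{\underline{\rm Rep}}
\newcommand{\TID}{\mathcal{TID}}
\newcommand{\Down}{\mathcal D^{\downarrow}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
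\newcommand{\cR}{\mathcal R}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Realizing lattices of tensor ideals in oligomorphic permutation categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entova-Aizenbud and Heidersdorf identified the tensor ideals of $\Perm(G,\mu)$ with the downward-closed subsets of a poset $\cP^G_\mu$. We prove a converse in characteristic $0$: a finite poset occurs as $\cP^G_\mu$ if and only if it has a least and a greatest element, and a meet-semilattice occurs if and only if it has a greatest element. This determines all finite lattices of tensor ideals, and all lattices of prime ideals. We also construct a quasi-regular measure in characteristic $0$, admitting an abelian envelope, for which $\cP^G_\mu$ contains every countable poset. In particular, their question whether quasi-regularity forces $\cP^G_\mu$ to be finite has a negative answer.
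\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Tensor ideals of permutation categories}
Let $\kk$ be a field. To an oligomorphic group $G$ with a $\kk$-valued measure $\mu$, Harman and Snowden \cite{HS} attach a rigid symmetric monoidal category $\Perm(G,\mu)$. Its tensor ideals were known in special cases \cite{CO,CS} before Entova-Aizenbud and Heidersdorf \cite{EH} classified them in general. These authors define a poset $\cP^G_\mu$ of equivalence classes of transitive $G$-sets, and prove that the lattice of tensor ideals is the lattice of its downward-closed subsets:
\begin{equation}\label{eq:EH}
 \TID(\Perm(G,\mu))\cong\Down(\cP^G_\mu).
\end{equation}

This does not say which posets occur, and so it leaves open which lattices are lattices of tensor ideals. The posets computed in \cite{EH} in characteristic $0$ are rather special: they arise from chains and from one poset of width two by taking products and quotients by finite groups. Since the axioms of a measure are very restrictive, one might expect strong constraints on $\cP^G_\mu$.

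\subsection{A converse to the classification}
Call a poset \emph{admissible} if it has a greatest element and if, for any two elements, the set of common lower bounds is a non-empty finite union of sets ${\downarrow}z=\{w \mid w\le z\}$. It is easy to see that $\cP^G_\mu$ is always admissible (Lemma~\ref{lem:admissible}). A finite poset is admissible if and only if it has a least and a greatest element. A meet-semilattice is admissible if and only if it has a greatest element. In both cases there is no other constraint.

\begin{introtheorem}[Theorems~\ref{thm:semilattice} and~\ref{thm:orbit}]\label{intro:converse}
Let $\operatorname{char}\kk=0$, and let $P$ be a finite poset or a meet-semilattice of any cardinality. Then $P\cong\cP^G_\mu$ for some oligomorphic group $G$ and some $\kk$-valued measure $\mu$ if and only if $P$ is admissible.
\end{introtheorem}

The measures here are absolute, so all open subgroups of $G$ contribute to the poset. Together with \eqref{eq:EH}, this gives two exact descriptions.

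\begin{introcorollary}[\S\ref{ssec:corollary}]\label{intro:lattices}
Let $\operatorname{char}\kk=0$.
\begin{enumerate}
\item A finite lattice is the lattice of tensor ideals of some $\Perm(G,\mu)$ if and only if it is distributive and has exactly one atom and exactly one coatom.
\item A lattice is the poset of prime thick tensor ideals of some $\Perm(G,\mu)$, ordered by reverse inclusion, if and only if it is algebraic.
\end{enumerate}
\end{introcorollary}

\subsection{Quasi-regular measures}
The best behaved measures are those which are quasi-regular and satisfy (Nil), meaning that nilpotent endomorphisms have trace zero. For these, $\Perm(G,\mu)$ has an abelian envelope $\uRep(G,\mu)$ with enough projectives. It is asked in \cite[\S8.2]{EH} whether, in characteristic $0$, a quasi-regular measure always has a finite poset $\cP^G_\mu$. The answer is no, even under (Nil).

\begin{introtheorem}[\S\ref{ssec:universal}]\label{intro:universal}
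Let $\operatorname{char}\kk=0$. There is an oligomorphic permutation group $G$ with a quasi-regular measure $\mu$ satisfying \textup{(Nil)} such that $\cP^G_\mu$ is countable and contains every countable poset as an induced subposet. The category $\Perm(G,\mu)$ has $2^{\aleph_0}$ tensor ideals, and they generate pairwise distinct thick tensor ideals of $\uRep(G,\mu)$.
\end{introtheorem}

The proof transfers a measure from characteristic $2$ to characteristic $0$ and computes the effect on the poset (Theorem~\ref{thm:transfer}). We apply this to the Euler characteristic on a product of two circles. That the circle should give an infinite poset in positive characteristic was suggested in \cite[\S8.2]{EH}.

\subsection{Earlier constructions}
Our groups come from classes of algebras, in the sense of universal algebra. Degree functions and their M\"obius inversion are due to Knop \cite{Knop}. Snowden \cite{Sn-reg} turned them into measures on oligomorphic groups and described the open subgroups of these groups. Section~\ref{sec:formations} adapts this work to classes which are not closed under subalgebras, and to a finite group of symmetries. The first change lets us avoid unwanted elements of $\cP^G_\mu$, and the second produces posets which are not lattices.

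For a regular $\F_2$-valued measure, the transferred measure of Section~\ref{sec:transfer} is in \cite{Sn-reg}. Its relation with monoid algebras of matrices over $\F_2$ goes back to \cite{Sn-fast,Sn-cantor}. We need the non-regular case, where non-trivial ideals appear. The last step in the proof of Theorem~\ref{intro:universal} is the representation of countable posets by binary words due to Hubi\v cka and Ne\v set\v ril \cite{HN}.

\subsection{Aftermath}
The statement one would like to have is that \emph{every} admissible poset is of the form $\cP^G_\mu$. We have neither proved nor disproved this. Our construction gives the quotients of semilattices by finite groups. In such a quotient, every finite subset lies in a finite subset closed under taking maximal common lower bounds. This fails for the poset of the orthogonal group at $t=0$ found in \cite{EH}, so the general case needs a further idea. We also do not know whether Theorem~\ref{intro:converse} holds for absolute measures in positive characteristic (see Remark~\ref{rem:charp}), or whether every finite admissible poset comes from a quasi-regular measure.

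\part{Preliminaries}

\section{Oligomorphic groups}

\subsection{Definitions}\label{ssec:defs}
Unless stated otherwise, $\operatorname{char}\kk=0$. As in \cite{EH}, an \emph{oligomorphic group} is a Hausdorff topological group $G$ with a base of open subgroups at the identity, such that $U\backslash G/V$ is finite for all open $U,V$. All $G$-sets have open stabilizers and finitely many orbits, and $\bullet$ is the one-point set. A \emph{stabilizer class} $\cE$ is a base of open subgroups which contains $G$ and is closed under conjugation and finite intersections. A $G$-set is \emph{$\cE$-smooth} if its stabilizers lie in $\cE$.

We describe measures by their values on fibres \cite{HS}. An \emph{$\cE$-relative measure} assigns a scalar $\mu(f)$ to each map $f$ of transitive $\cE$-smooth $G$-sets, subject to:
\begin{itemize}
\item[(M1)] $\mu(f)=1$ if $f$ is an isomorphism, and $\mu(gf)=\mu(g)\mu(f)$;
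\item[(M2)] given $X\to Y\leftarrow Y'$, we have $\mu(X\to Y)=\sum_O\mu(O\to Y')$, where $O$ runs over the orbits of $X\times_YY'$.
\end{itemize}
An (absolute) \emph{measure} is the case where $\cE$ consists of all open subgroups. The measure of a fibre of a map with non-transitive source is the sum over the orbits. A measure is \emph{quasi-regular} if there is a transitive $Y$ such that $\mu(f)\ne0$ for every map $f$ from a transitive set to $Y$. The category $\Perm(G,\mu)$ has an object $\cC(X)$ for each $G$-set $X$. Morphisms $\cC(X)\to\cC(Y)$ are invariant functions on $Y\times X$, composed as matrices by integration against $\mu$. The trace is the integral over the diagonal.

A stabilizer class is \emph{large} if every open subgroup contains a member of finite index. In characteristic $0$, a measure relative to a large class extends uniquely to an absolute measure \cite[\S3.4(d)]{HS}.

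Given $X_1\to Y\leftarrow X_2$ in a category, a \emph{fibre product set} is a family of commutative squares on this diagram such that every commutative square on it factors through exactly one member, in exactly one way. We use the following form of Fra\"iss\'e's theorem.

\begin{theorem}[{\cite{HS-galois}, see \cite[\S\S3.2--3.3]{Sn-reg}}]\label{thm:fraisse}
Let $\cA$ be an essentially small category with a final object. Assume that every monomorphism is an isomorphism, and that any two morphisms with a common target have a finite non-empty fibre product set. Then $\cA$ is equivalent to the category of transitive $\cE$-smooth $G$-sets, for some oligomorphic group $G$ and stabilizer class $\cE$. The members of a fibre product set correspond to the orbits of the fibre product.
\end{theorem}

\subsection{The poset of a measure}
For transitive $G$-sets, write $Y\preceq_\mu X$ if $\mu(O\to Y)\neq0$ for some orbit $O\subseteq Y\times X$. Equivalently, there are maps $Y\leftarrow Z\to X$ with $\mu(Z\to Y)\ne0$. This is a preorder, and $\cP^G_\mu$ is the associated poset. In characteristic $0$, a transitive finite cover of $X$ is equivalent to $X$. Under \eqref{eq:EH}, the ideal attached to $D$ contains the identity of $\cC(X)$ if and only if all orbits of $X$ have their class in $D$. Tensor ideals and thick tensor ideals correspond bijectively. For all this see \cite[\S7]{EH}.

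\begin{lemma}\label{lem:admissible}
Over any field, ${\downarrow}[X]\cap{\downarrow}[Y]$ is the union of the sets ${\downarrow}[O]$, for $O$ an orbit of $X\times Y$. Hence $\cP^G_\mu$ is admissible, with greatest element $[\bullet]$.
\end{lemma}

\begin{proof}
Each $O$ maps to $X$ and to $Y$, so it lies below both. Conversely, let $O_1\subseteq W\times X$ and $O_2\subseteq W\times Y$ be orbits with $\mu(O_i\to W)\neq0$. The fibres of $O_1\times_WO_2\to W$ have measure $\mu(O_1\to W)\mu(O_2\to W)\ne0$. So $\mu(Z\to W)\ne0$ for some orbit $Z$ of $O_1\times_WO_2$. This $Z$ maps to an orbit $O$ of $X\times Y$, and $W\preceq_\mu O$.
\end{proof}

\section{Oligomorphic groups from classes of algebras}\label{sec:formations}

\subsection{Weights}
Fix a signature. An \emph{algebra} is a non-empty set with operations of this signature, and $*$ is the one-point algebra. Let $\cV$ be an essentially small class of algebras, closed under finite products, subalgebras and quotients, in which every algebra has finitely many subalgebras. A subalgebra of a product or fibre product is \emph{subdirect} if it maps onto each factor. A \emph{formation} is a subclass $\cF\subseteq\cV$ which contains $*$ and is closed under quotients and finite subdirect products.

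Let $\omega$ be a $\Z$-valued function on the surjective homomorphisms of $\cV$. For such a map $f:Z\to Y$ put
\begin{equation}\label{eq:delta}
 \delta(f)=\sum_{Z'}\omega(Z'\to Y),
\end{equation}
where $Z'$ runs over the subalgebras of $Z$ with $f(Z')=Y$. By induction on the number of subalgebras of $Z$, every function $\delta$ arises from a unique $\omega$.

\begin{definition}
We call $\omega$ a \emph{weight} if it is $1$ on isomorphisms and multiplicative under composition, and if $\delta$ is unchanged by base change along surjections.
\end{definition}

The next lemma is Knop's \cite{Knop}. We include the short proof.

\begin{lemma}\label{lem:degree}
Suppose that $\delta$ is $1$ on isomorphisms, multiplicative, and unchanged by base change along all homomorphisms. Then $\omega$ is a weight.
\end{lemma}

\begin{proof}
Only multiplicativity needs an argument. Let $f:Z\to Y$ and $g:Y\to X$ be surjective. Group the subalgebras $Z'\subseteq Z$ which map onto $X$ according to their image $Y'\subseteq Y$. This gives
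\[
 \sum_{Z'}\omega(Z'\to f(Z'))\,\omega(f(Z')\to X)
 =\sum_{Y'}\delta(f^{-1}(Y')\to Y')\,\omega(Y'\to X)=\delta(f)\delta(g).
\]
The right side equals $\delta(gf)=\sum_{Z'}\omega(Z'\to X)$. By induction the terms with $Z'\neq Z$ agree, and hence so do the terms with $Z'=Z$.
\end{proof}

\begin{lemma}\label{lem:basechange}
Let $\omega$ be a weight, and let $f:Z\to Y$ and $Y'\to Y$ be surjective. Then $\omega(f)=\sum_T\omega(T\to Y')$, where $T$ runs over the subdirect subalgebras of $Z\times_YY'$.
\end{lemma}

\begin{proof}
Call the sum $\omega'(f)$. A subalgebra of $Z\times_YY'$ which maps onto $Y'$ is subdirect in $Z'\times_YY'$ for a unique $Z'\subseteq Z$ mapping onto $Y$. Hence
\[
 \sum_{Z'}\omega'(Z'\to Y)=\delta(Z\times_YY'\to Y')=\delta(f).
\]
Comparing with \eqref{eq:delta} gives $\omega'=\omega$ by induction.
\end{proof}

\subsection{The group and the measure}
Let a finite group $H$ permute a family $(c_i)$ of constants in the signature. For $h\in H$, let ${}^hX$ be the algebra $X$ with $c_i$ reinterpreted as $c_{h^{-1}i}$. Assume that $\cV$, a formation $\cF$ and a weight $\omega$ are invariant under these twists.

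\begin{theorem}\label{thm:machine}
There are an oligomorphic group $G$, a $\kk$-valued measure $\mu$ and transitive $G$-sets $B(X)$, for $X\in\cF$, with the following properties.
\begin{itemize}
\item[(a)] The $G$-maps $B(X)\to B(Y)$ correspond to pairs $(f,h)$, with $h\in H$ and $f:{}^hX\to Y$ a surjective homomorphism. Such a map has measure $\omega(f)$.
\item[(b)] The orbits of $B(Y)\times B(X)$ are the $B(T)$, for $h\in H$ and $T\subseteq Y\times{}^hX$ subdirect.
\item[(c)] Every transitive $G$-set has a finite cover of the form $B(X)$.
\end{itemize}
Consequently the $B(X)$ represent all elements of $\cP^G_\mu$, and $B(Y)\preceq_\mu B(X)$ if and only if $\omega(T\to Y)\neq0$ for some $h$ and $T$ as in \textup{(b)}.
\end{theorem}

\begin{proof}
\emph{The group.} Let $\cA$ have the members of $\cF$ as objects and the pairs in (a) as morphisms, composed by $(f',h')(f,h)=(f'f,h'h)$. If $H=1$, then $*$ is a final object. Otherwise we adjoin a final object $\bullet$.

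Consider two morphisms $X_1\to Y\leftarrow X_2$ in $\cA$ between algebras. Since $X\cong{}^hX$ in $\cA$, we may assume that both have $h=1$. The subdirect subalgebras of $X_1\times_YX_2$ then form a fibre product set, because a commutative square factors through its image in $X_1\times_YX_2$. They lie in $\cF$, are finite in number, and include $X_1\times_YX_2$ itself. Over $\bullet$, the two morphisms of a square may have different components in $H$. In that case the subdirect subalgebras of $X_1\times{}^hX_2$, for $h\in H$, form a fibre product set.

If $f:X\to Y$ is not injective, then the two projections from $X\times_YX$ are distinct, so $f$ is not a monomorphism. If $H\ne1$, then $X\to\bullet$ is not a monomorphism either, as its fibre product set with itself has at least $|H|$ members. Theorem~\ref{thm:fraisse} now gives $G$, $\cE$ and the sets $B(X)$, and (b) holds.

\emph{The relative measure.} Put $\mu(f,h)=\omega(f)$ and $\mu(X\to\bullet)=|H|\,\omega(X\to*)$. Then (M1) is clear. Lemma~\ref{lem:basechange} gives (M2); over $\bullet$ it is applied once for each $h\in H$. It remains to prove (c). This will show that $\cE$ is large, so that $\mu$ extends to an absolute measure.

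\emph{The open subgroups.} Let $V\le G$ be open. It contains the stabilizer of a point $z$ of some $B(Z)$. By (b), the set $B(*)$ has $|H|$ elements. After passing to a subgroup of finite index we may therefore assume that $V$ fixes the image of $z$ in $B(*)$. Every pair of points of $B(Z)$ with the same image in $B(*)$ lies in $B(T)$ for a unique subdirect $T\subseteq Z\times Z$, which we call its \emph{type}. Let $\cR$ be the finite set of types of pairs with the same image in $G/V$.

The set $\cR$ contains the diagonal and is closed under transposition $T\mapsto T^t$. It is also closed under composition of relations. Indeed, a point of $B(T\times_ZT')$ gives $z_1,z_2,z_3\in B(Z)$ such that $(z_1,z_2)$, $(z_2,z_3)$ and $(z_1,z_3)$ have types $T$, $T'$ and $TT'$. The composite of two reflexive relations contains both, so $\cR$ has a largest reflexive member $E$. It is symmetric and transitive, and so it is a congruence. Let $W=Z/E\in\cF$, and let $w\in B(W)$ be the image of $z$.

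Let $T\subseteq E$ be subdirect. A point of $B(T\times_WZ)$ gives a triple in which $(z_1,z_2)$ has type $T$, while $(z_1,z_3)$ and $(z_2,z_3)$ have type $E$. Thus $T\in\cR$. If $g\in G$ fixes $w$, then the type of $(z,gz)$ is contained in $E$, so $g\in V$. Hence $\Stab(w)\le V$.

For any $T\in\cR$, the relations $T^tET$ and $TET^t$ are reflexive members of $\cR$, so they lie in $E$. This says that the image of $T$ in $W\times W$ is the graph of an automorphism of $W$. For $v\in V$, the point $vw$ is therefore determined by $w$ and the type of $(z,vz)$. So $Vw$ is finite, and $\Stab(w)$ has finite index in $V$.
\end{proof}

\begin{remark}\label{rem:permutation}
Suppose that every member of $\cF$ is a quotient of a subdirect product of copies of finitely many algebras $X_1,\dots,X_n\in\cF$. Then the pointwise stabilizers of finite subsets of $B(*)\sqcup\bigsqcup_iB(X_i)$ form a base at the identity. So $G$ is an oligomorphic permutation group on this set.
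\end{remark}

\part{Realization of posets}

\section{Semilattices}

\subsection{The statement}
Let $L$ be a meet-semilattice with greatest element $\top$, and let a finite group $H$ act on $L$ by automorphisms. The orbits form a poset $L/H$, in which $Hl\le Hl'$ if $l\le hl'$ for some $h\in H$.

\begin{theorem}\label{thm:semilattice}
There are an oligomorphic group $G$ and a $\kk$-valued measure $\mu$ with $\cP^G_\mu\cong L/H$. If $L$ is finite, then $G$ is an oligomorphic permutation group.
\end{theorem}

\subsection{The algebras}
Our signature has a binary operation $\vee$, a unary operation $p$, a constant $0$, and constants $c_i$ for $i\in L$. For $l\in L\setminus\{\top\}$, let $D_l=\{0,1,e\}$ with
\[
 x\vee y=\begin{cases}0&\text{if }x=y=0,\\1&\text{otherwise,}\end{cases}\qquad
 p(x)=\begin{cases}1&\text{if }x=e,\\0&\text{otherwise,}\end{cases}\qquad
 c_i=\begin{cases}0&\text{if }i\le l,\\1&\text{otherwise.}\end{cases}
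\]
Let $\cV$ consist of the quotients of subalgebras of finite products of the $D_l$, with repetitions allowed. Let $\cF$ consist of the quotients of subdirect subalgebras of such products. This is a formation, because a subdirect product of two quotients pulls back to a subdirect product of the original algebras. As ${}^hD_l=D_{hl}$, both classes are invariant under $H$.

For $X\in\cV$ write $r(x)=x\vee x$ and $X^\circ=r(X)$. The following statements are expressed by identities which hold in each $D_l$, so they hold in $X$. The set $X^\circ$ is a join-semilattice with least element $0$. It contains the constants and the values of $p$, and
\begin{equation}\label{eq:identities}
 x\vee y=r(x)\vee r(y),\qquad p(X^\circ)=\{0\},\qquad p(x)\le r(x).
\end{equation}

\begin{lemma}\label{lem:label}
\mbox{}
\begin{itemize}
\item[(a)] For each $X\in\cV$ there is $\lambda(X)\in L$ such that $c_i=0$ in $X$ if and only if $i\le\lambda(X)$.
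\item[(b)] For $X\in\cF$, both $c_\top$ and $\bigvee_{x\in X}p(x)$ equal the greatest element of $X^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $X$ as a quotient of $Z\subseteq D_{l_1}\times\dots\times D_{l_n}$. The elements of $Z^\circ\subseteq\{0,1\}^n$ which map to $0\in X$ form a downward-closed set which is closed under joins. Let $u$ be its greatest element. Then $c_i=0$ in $X$ if and only if $c_i\le u$ in $Z^\circ$, that is, $i\le l_j$ whenever $u_j=0$. So we may take for $\lambda(X)$ the meet of these $l_j$. This proves (a).

If $Z$ is subdirect, then both elements in (b) equal $(1,\dots,1)$ in $Z$. The assertion passes to quotients.
\end{proof}

We have $\lambda(D_l)=l$, $\lambda(*)=\top$ and $\lambda({}^hX)=h\lambda(X)$. Note that (b) fails for the subalgebra $\{0,1\}$ of $D_l$. This is why we work with $\cF$ and not with $\cV$.

\subsection{Computing the poset}
For a surjection $f$ in $\cV$, put $\delta(f)=1$ if $f^{-1}(0)=\{0\}$, and $\delta(f)=0$ otherwise. This function is multiplicative on surjections. Since all homomorphisms preserve $0$, it is unchanged by every base change. By Lemma~\ref{lem:degree} it defines a weight $\omega$, which is invariant under $H$.

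\begin{proposition}\label{prop:order}
Let $X,Y\in\cF$. There is a subdirect $T\subseteq Y\times X$ with $\omega(T\to Y)\ne0$ if and only if $\lambda(Y)\le\lambda(X)$.
\end{proposition}

\begin{proof}
Suppose that $\lambda(Y)\not\le\lambda(X)$. Every subalgebra of $Y\times X$ contains the constant $c_{\lambda(Y)}$, which is non-zero and maps to $0\in Y$. So $\delta(T\to Y)=0$ for every subalgebra $T$ mapping onto $Y$. By \eqref{eq:delta} and induction, all $\omega(T\to Y)$ vanish.

Now let $\lambda(Y)\le\lambda(X)$. Assume first that $X^\circ=\{0\}$. The subalgebras of $X$ are then the subsets containing $0$, and $\delta(X'\to*)=1$ only for $X'=\{0\}$. So $\omega(X\to*)=(-1)^{|X|-1}$. Lemma~\ref{lem:basechange}, applied to $X\to*\leftarrow Y$, provides the required $T$.

Assume that $X^\circ\ne\{0\}$. By Lemma~\ref{lem:label} we have $\lambda(X)\ne\top$, hence $\lambda(Y)\neq\top$ and $Y^\circ\ne\{0\}$. By the same lemma there is $z\in Y$ with $p(z)\ne0$. From \eqref{eq:identities} we get $z\notin Y^\circ$ and $r(z)\ne0$. Put
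\[
 K=\{(y,x)\in Y^\circ\times X^\circ\mid y=0\Rightarrow x=0\}.
\]
This set is closed under $\vee$. It contains all constants, because $\lambda(Y)\le\lambda(X)$. For any subset $S\subseteq X$ let
\[
 T_S=K\ \cup\ \bigl((Y\setminus\{z\})\times\{0\}\bigr)\ \cup\ \bigl(\{z\}\times S\bigr).
\]
As $r(z)$ and $p(z)$ are non-zero, both $r$ and $p$ map $T_S$ into $K$. So $T_S$ is a subalgebra by \eqref{eq:identities}. Its fibre over $0\in Y$ is a single point, and its fibre over $z$ is $S$. Thus $T_\varnothing$ does not map onto $Y$, while for $S\neq\varnothing$ the map $T_S\to Y$ is surjective with $\delta=1$.

Let $n(S)$ be the sum of $\omega(T\to Y)$ over the subalgebras $T\subseteq T_X$ which map onto $Y$ and whose fibre over $z$ is exactly $S$. By \eqref{eq:delta}, the sum $\sum_{S'\subseteq S}n(S')$ equals $1$ for $S\ne\varnothing$ and $0$ for $S=\varnothing$. Inclusion and exclusion gives
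\[
 n(X)=\sum_{\varnothing\ne S\subseteq X}(-1)^{|X|-|S|}=(-1)^{|X|-1}.
\]
So $\omega(T\to Y)\neq0$ for some $T$ which maps onto $Y$ and contains $\{z\}\times X$. Such a $T$ is subdirect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semilattice}]
Apply Theorem~\ref{thm:machine} to $\cF$, $\omega$ and $H$. By Proposition~\ref{prop:order}, we have $B(Y)\preceq_\mu B(X)$ if and only if $\lambda(Y)\le h\lambda(X)$ for some $h\in H$. Since $\lambda:\cF\to L$ is surjective, it induces an isomorphism $\cP^G_\mu\cong L/H$. The last assertion follows from Remark~\ref{rem:permutation}.
\end{proof}

\section{Finite posets}

\subsection{Orbit posets of finite lattices}

\begin{theorem}\label{thm:orbit}
Let $P$ be a finite poset with a least element $\bot$ and a greatest element $\top$, and let $\ell$ be an odd prime. Then $P\cong L/H$ for a finite lattice $L$ and a finite $\ell$-group $H$ acting on $L$.
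\end{theorem}

\begin{proof}
We use induction on $|P|$, the case $|P|\le2$ being trivial. Let $m$ be a maximal element of $P\setminus\{\bot,\top\}$, and write $P\setminus\{m\}=L'/H'$. Put $M=L'\setminus\{\bot,\top\}$. Choose representatives $l_1,\dots,l_k\in M$ of the elements of $P$ strictly between $\bot$ and $m$.

Let $V$ be the free $\F_\ell[H']$-module on $v_1,\dots,v_k$, and let $H=V\rtimes H'$ act on $V$ by affine maps. We claim:
\begin{equation}\label{eq:rigid}
 \text{only the identity of $H$ maps two of the $v_j$ into $\{v_1,\dots,v_k\}$.}
\end{equation}
Indeed, if $(v,a)$ sends $v_i,v_j$ to $v_{i'},v_{j'}$, with $i\ne j$, then $av_i-av_j=v_{i'}-v_{j'}$. As $\ell$ is odd, comparing coefficients gives $av_i=v_{i'}$. So $a=1$ and $i=i'$, and then $v=0$.

Define
\[
 L=\{\bot,\top\}\sqcup(V\times M)\sqcup H.
\]
The group $H$ acts on $V\times M$ by $(v,a)(u,l)=(v+au,al)$, and on itself by left multiplication. Order $V\times M$ as a disjoint union of copies of $M$. The elements of $H$ are pairwise incomparable, and only $\top$ lies strictly above them. For $x\in V\times M$ and $h\in H$, put $x<h$ if $x\le h(v_j,l_j)$ for some $j$. With $\bot$ and $\top$ as least and greatest elements, this is an $H$-invariant partial order.

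Two elements of $V\times M$ have a meet in $L$, since $L'$ is a lattice. For $h\in H$, the set ${\downarrow}h$ meets only the copies of $M$ indexed by the distinct vectors $hv_1,\dots,hv_k$, and it has a greatest element in each of them. So $h$ has a meet with every element of $V\times M$. For $h\ne h'$, statement \eqref{eq:rigid} shows that at most one copy of $M$ meets both ${\downarrow}h$ and ${\downarrow}h'$. So $h$ and $h'$ have a meet as well, and $L$ is a lattice.

The orbits on $L\setminus H$ form the poset $L'/H'=P\setminus\{m\}$. The remaining orbit $H$ lies below $\top$, and the orbits strictly below it are exactly the elements smaller than $m$. Hence $L/H\cong P$.
\end{proof}

\subsection{Proofs of Theorem~\ref{intro:converse} and Corollary~\ref{intro:lattices}}\label{ssec:corollary}

\begin{proof}[Proof of Theorem~\ref{intro:converse}]
Necessity is Lemma~\ref{lem:admissible}. For a semilattice, sufficiency is Theorem~\ref{thm:semilattice} with $H=1$. For a finite poset, combine Theorems~\ref{thm:semilattice} and~\ref{thm:orbit}.
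\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:lattices}]
(1) By Birkhoff's representation theorem, the finite distributive lattices are the $\Down(P)$ with $P$ finite. The atoms and coatoms of $\Down(P)$ correspond to the minimal and maximal elements of $P$. Now use \eqref{eq:EH} and Theorem~\ref{intro:converse}.

(2) A proper thick tensor ideal is prime if it contains a tensor product only when it contains a factor. By Lemma~\ref{lem:admissible}, the ideal attached to $D$ is prime if and only if the complement of $D$ is a \emph{filter}: a non-empty upward-closed set in which any two elements have a common lower bound. There is a least filter, directed unions of filters are filters, and each filter is the directed union of the principal filters it contains. Principal filters are compact. So if the filters of $\cP^G_\mu$ form a lattice, this lattice is complete and algebraic.

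Conversely, an algebraic lattice is the lattice of ideals of its join-semilattice of compact elements. It is therefore the lattice of filters of the opposite meet-semilattice, to which Theorem~\ref{intro:converse} applies.
\end{proof}

\begin{remark}\label{rem:charp}
The non-zero weights in the proof of Proposition~\ref{prop:order} were found as terms of a sum equal to $\pm1$, so they can be chosen non-zero in any given field. We may also choose $\ell$ different from the characteristic. Theorem~\ref{intro:converse} therefore holds over every field for the relative posets $\cP^G_{\cE,\mu}$ of \cite[\S8.3]{EH}.
\end{remark}

\part{Quasi-regular measures}

\section{From characteristic two to characteristic zero}\label{sec:transfer}

\subsection{The transferred measure}
Let $\Gamma$ be an oligomorphic group with an absolute $\F_2$-valued measure $\nu$.

\begin{theorem}\label{thm:transfer}
There are an oligomorphic group $G$, a $\kk$-valued measure $\mu$, and a transitive $G$-set $B(X)$ for each non-empty $\Gamma$-set $X$, with the following properties.
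\begin{itemize}
\item[(a)] The $B(X)$ represent all elements of $\cP^G_\mu$. We have $B(Y)\preceq_\mu B(X)$ if and only if, with respect to $\preceq_\nu$, every orbit of $Y$ lies below an orbit of $X$ and every orbit of $X$ lies above an orbit of $Y$.
\item[(b)] If $\nu$ is quasi-regular, then so is $\mu$.
\item[(c)] The measure $\mu$ satisfies \textup{(Nil)}.
\end{itemize}
\end{theorem}

The preorder in (a) is known in domain theory as the Egli--Milner preorder on the non-empty finite subsets of $\cP^\Gamma_\nu$.

\begin{proof}[Proof of \textup{(a)} and \textup{(b)}]
Let $\cV=\cF$ be the class of non-empty $\Gamma$-sets, viewed as algebras with one unary operation for each element of $\Gamma$. Let $H=1$. For a surjection $f:Z\to Y$, call an orbit $O\subseteq Z$ \emph{odd} if $\nu(O\to f(O))=1$. Put
\[
 \omega(f)=\begin{cases}(-2)^{|\Gamma\backslash Z|-|\Gamma\backslash Y|}&\text{if all orbits of $Z$ are odd,}\\0&\text{otherwise.}\end{cases}
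\]
This is multiplicative because $\nu$ is. The sum \eqref{eq:delta} factors over the orbits of $Y$. An orbit with $n$ odd orbits above it contributes
\[
 \sum_{s=1}^n\binom ns(-2)^{s-1}=\frac{1-(-1)^n}{2}.
\]
Therefore
\begin{equation}\label{eq:parity}
 \delta(f)=\begin{cases}1&\text{if every fibre of $f$ has $\nu$-measure $1$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
This is unchanged by surjective base change, so $\omega$ is a weight. Let $G$, $\mu$ and $B$ be given by Theorem~\ref{thm:machine}.

We have $B(Y)\preceq_\mu B(X)$ if and only if some union of orbits of $Y\times X$, all odd over $Y$, maps onto both $Y$ and $X$. This is the condition in (a).

Suppose that the transitive $\Gamma$-set $Y$ witnesses the quasi-regularity of $\nu$. Then every surjection onto $Y$ has non-zero weight. A transitive $G$-set mapping to $B(Y)$ is covered by some $B(Z)$, and the composite $B(Z)\to B(Y)$ has non-zero measure. By (M1), so does the given map. This proves (b).
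\end{proof}

\subsection{Traces}
We use the theorem of Okni\'nski--Putcha and Kov\'acs \cite{OP,Kovacs}: in characteristic $0$, the monoid algebra of the multiplicative monoid of $n\times n$ matrices over a finite field is semisimple.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}\textup{(c)}]
For a $\Gamma$-set $X$, let $\widehat X$ be the disjoint union of the $B(X')$ over the non-empty invariant subsets $X'\subseteq X$. By Theorem~\ref{thm:machine}(b), this construction commutes with products. By Theorem~\ref{thm:machine}(c), every object of $\Perm(G,\mu)$ is a retract of some $\cC(\widehat X)$, since finite covers split in characteristic $0$. So it suffices to consider endomorphisms of $\cC(\widehat X)$.

Let $A$ be the endomorphism ring of $\cC(X)$ in $\Perm(\Gamma,\nu)$. It is a finite $\F_2$-algebra, with trace $\tr:A\to\F_2$. For $a\in A$, let $[a]\in\End(\cC(\widehat X))$ be the indicator function of the union of those orbits $B(W)\subseteq\widehat X\times\widehat X$ for which $a=1$ on $W$. Then $[0]=0$, and the remaining $[a]$ form a basis by unitriangularity. We claim that
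\begin{equation}\label{eq:monoid}
 [a]\circ[b]=[ab],\qquad \operatorname{Tr}[a]=\begin{cases}1&\text{if }\tr(a)=1,\\0&\text{if }\tr(a)=0.\end{cases}
\end{equation}
Fix an orbit $B(W)\subseteq\widehat X\times\widehat X$ and put
\[
 Z=\{(x_1,x_2,x_3)\in X^3\mid(x_1,x_3)\in W,\ a(x_1,x_2)=b(x_2,x_3)=1\}.
\]
The value of $[a]\circ[b]$ on $B(W)$ is the sum of $\omega(Z'\to W)$ over the invariant subsets $Z'\subseteq Z$ mapping onto $W$. The fibre of $Z$ over $(x_1,x_3)$ has $\nu$-measure $(ab)(x_1,x_3)$. By \eqref{eq:parity}, the sum is $1$ if $ab=1$ on $W$, and $0$ otherwise. This remains true if $Z\to W$ is not surjective, as the sum is then empty. The trace formula follows in the same way from \eqref{eq:parity}, applied to $\{x\mid a(x,x)=1\}\to*$.

Next, $\tr(a^2)$ is the $\nu$-measure of $\{(x,y)\mid a(x,y)=a(y,x)=1\}$. Away from the diagonal, this set is a double cover of a set of unordered pairs, so that part has measure $0\in\F_2$. Hence $\tr(a^2)=\tr(a)$. It follows that $\tr$ vanishes on nilpotent elements, and so factors through the quotient $\bar A$ of $A$ by its radical.

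The ring $\bar A$ is a product of matrix algebras over finite fields. The algebra $\kk[\bar A]$ of its multiplicative monoid is therefore a tensor product of semisimple algebras, and is semisimple. Let $R$ be its quotient by the ideal spanned by the element $0\in\bar A$. By \eqref{eq:monoid}, sending $[a]$ to the class of $a$ defines an algebra homomorphism $\End(\cC(\widehat X))\to R$. Moreover $\operatorname{Tr}$ factors through a linear form on $R$ which vanishes on commutators. In a semisimple algebra of characteristic $0$ every nilpotent element is a sum of commutators, as one sees after extending scalars. This proves (Nil).
\end{proof}

\section{The torus}

\subsection{The Euler characteristic}
Let $\bT=(\mathbb R/\Z)^2$. Let $\Gamma$ be the group of pairs of orientation-preserving homeomorphisms of the circle, acting on $\bT$ coordinatewise. Its topology is given by the pointwise stabilizers $\Gamma_F$ of finite sets $F\subset\bT$. We regard $\bT$ as the subgroup of rotations in $\Gamma$. The Euler characteristic gives a measure for such groups \cite{HS,HSS}. We need it to be integral on all open subgroups, so we recall the construction.

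Identify $\bT$ with $[0,1)^2$. The group $\Gamma_F$ has finitely many orbits on $\bT^n$. They are defined by equalities and cyclic orders among the coordinates and the points of $F$, so they are semialgebraic. For $U\le\Gamma$ open, a transitive $U$-set is a quotient of a $U$-orbit in some $\bT^n$ by an invariant, hence semialgebraic, equivalence relation. Such a quotient is again semialgebraic \cite[Chapter~6]{vdD}. Equivariant maps are semialgebraic as well.

So every $U$-set has an Euler characteristic $\chi\in\Z$. It is additive, is invariant under semialgebraic bijections, is multiplicative for maps whose fibres have constant Euler characteristic, and equals $(-1)^d$ on an open $d$-simplex \cite[Chapter~4]{vdD}. It is invariant under conjugation, because each coset $gU$ contains a piecewise linear element. Thus $\chi$ is a $\Z$-valued measure. Let $\nu$ be its reduction modulo $2$.

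If $F\neq\varnothing$, cut both circles at the coordinates of a point of $F$. The $\Gamma_F$-orbits on $\bT^n$ become products of open simplices, so they have $\chi=\pm1$. By multiplicativity,
\begin{equation}\label{eq:unit}
 \text{every transitive $\Gamma_F$-set has $\chi=\pm1$.}
\end{equation}
In particular $\nu$ is quasi-regular.

Let $Q\le\bT$ be a finite $2$-subgroup. It normalizes the pointwise stabilizer $\Gamma_Q$ of the set $Q$. Put $V_Q=Q\Gamma_Q$ and $X_Q=\Gamma/V_Q$.

\begin{lemma}\label{lem:torus}
We have $X_Q\preceq_\nu X_{Q'}$ if and only if $Q\subseteq Q'$. Moreover $\bullet\not\preceq_\nu X_{Q'}$.
\end{lemma}

\begin{proof}
For a transitive $\Gamma$-set $X$, the relation $X_Q\preceq_\nu X$ means that some $V_Q$-orbit on $X$ has odd Euler characteristic. We claim that this holds if and only if $Q$ fixes a point of $X$. The group $Q$ acts semialgebraically. If it has no fixed point on a $V_Q$-orbit $O$, then all fibres of $O\to O/Q$ have even cardinality, and so $\chi(O)$ is even. If $Q$ fixes $x$, then $V_Qx=\Gamma_Qx$, which has $\chi=\pm1$ by \eqref{eq:unit}. This proves the claim.

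Now $Q$ fixes a point of $X_{Q'}$ if and only if it is conjugate to a subgroup of $V_{Q'}$. This holds when $Q\subseteq Q'$. For the converse, consider the pair of rotation numbers $\rho:\Gamma\to\bT$. It is invariant under conjugation and is the identity on $\bT$. An element of $V_{Q'}$ acts on the set $Q'$ as translation by some $q\in Q'$, so its image under $\rho$ is $q$. Hence $Q=\rho(Q)\subseteq Q'$.

Finally, $\bullet\preceq_\nu X_{Q'}$ would give $X_Q\preceq_\nu X_{Q'}$ for all $Q$, which is false.
\end{proof}

By Theorem~\ref{thm:transfer}, an increasing chain of cyclic $2$-groups already gives an infinite chain in $\cP^G_\mu$. This answers the question of \cite{EH}.

\subsection{Proof of Theorem~\ref{intro:universal}}\label{ssec:universal}
The following lemma is a form of the word representation in \cite[\S2]{HN}.

\begin{lemma}\label{lem:words}
Let $P=\{x_1,x_2,\dots\}$ be a countable poset. There are finite sets $S_1,S_2,\dots$ of binary words such that $x_a\le x_b$ if and only if every word of $S_b$ has an initial segment in $S_a$.
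\end{lemma}

\begin{proof}
Let $S_n$ consist of the words $w_1\cdots w_m$ such that $1\le m\le n$, $x_m\ge x_n$, and $w_j=1$ for all $j\le m$ with $x_j\le x_m$.

Suppose that $x_a\le x_b$, and let $w\in S_b$ have length $m$. Then $x_m\ge x_a$. If $m\le a$, then $w\in S_a$. If $m>a$, then $w_1\cdots w_a\in S_a$, since $x_j\le x_a$ implies $x_j\le x_m$.

For the converse, let $w\in S_b$ be the word of length $b$ with $w_j=1$ exactly when $x_j\le x_b$. If $w_1\cdots w_m\in S_a$, then $x_a\le x_m$ and $w_m=1$. Hence $x_a\le x_m\le x_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:universal}]
Apply Theorem~\ref{thm:transfer} to $(\Gamma,\nu)$. The measure $\mu$ is quasi-regular and satisfies (Nil). Every $\Gamma$-set is a quotient of an invariant subset of some $\bT^n$: cover its orbits by orbits of tuples, and make these distinct by repeating coordinates in different patterns. So there are countably many $\Gamma$-sets up to isomorphism, and $\cP^G_\mu$ is countable. By Remark~\ref{rem:permutation}, $G$ is an oligomorphic permutation group.

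For a binary word $w=w_1\cdots w_m$, let $Q_w\le\bT$ be the cyclic group of order $2^m$ generated by
\[
 2^{-m}\Bigl(1,\ \sum_{j=1}^mw_j2^{j-1}\Bigr).
\]
Its subgroup of order $2^k$ is $Q_{w_1\cdots w_k}$. So $Q_{w'}\subseteq Q_w$ if and only if $w'$ is an initial segment of $w$. For a finite set $S$ of words put
\[
 Y_S=\bullet\sqcup\bigsqcup_{w\in S}X_{Q_w}.
\]
Every transitive $\Gamma$-set lies below $\bullet$. Theorem~\ref{thm:transfer}(a) and Lemma~\ref{lem:torus} therefore show that $B(Y_S)\preceq_\mu B(Y_{S'})$ if and only if every word of $S'$ has an initial segment in $S$. By Lemma~\ref{lem:words}, every countable poset embeds in $\cP^G_\mu$. In particular there is an infinite antichain, so \eqref{eq:EH} gives exactly $2^{\aleph_0}$ tensor ideals.

Finally, as $\mu$ is quasi-regular and satisfies (Nil), $\Perm(G,\mu)$ is a full monoidal subcategory of its abelian envelope $\uRep(G,\mu)$ \cite[\S3.4]{HS-classical}. Suppose that $\cC(Y)$ is a retract of $\cC(X)\otimes N$ for some object $N$ of the envelope. Then the evaluation map
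\[
 \cC(X)\otimes\cC(X)^*\otimes\cC(Y)\longrightarrow\cC(Y)
\]
splits, because it does so with $\cC(X)\otimes N$ in place of $\cC(Y)$. By fullness it splits in $\Perm(G,\mu)$. So each thick tensor ideal of $\Perm(G,\mu)$ is the intersection of $\Perm(G,\mu)$ with the thick tensor ideal it generates in the envelope.
\end{proof}

\end{document}
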